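\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\Cred}{C^*_{\mathrm{red}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Failure of separativity for extensions]{Failure of separativity for extensions of reduced free group $C^*$-algebras}
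\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a finite dimensional compact metrisable space. We construct an embedding of $\Cred(\F_2)$ into the Calkin algebra whose relative commutant contains $C(Y)$ as an approximate retract. There are three consequences. The monoid of complex vector bundles over $Y$ embeds, with its order, into $\Ext(\Cred(\F_2))$, so this semigroup is neither separative nor almost unperforated. The relative commutant of a separable subalgebra of the Calkin algebra need not be $K_1$-injective. Finally, two strongly convergent matrix models for $\F_2$ can be conjugate in trace norm, and conjugate in operator norm after every proper amplification, without being conjugate in operator norm.

The construction places a quantum expander at each point of a fine grid approximating $Y$, and chooses these expanders to be uniformly far apart.
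\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The semigroup of extensions}
The unital embeddings of a separable unital $C^*$-algebra $A$ into the Calkin algebra, taken up to unitary equivalence, form an abelian semigroup $\Ext(A)$ under direct sum. Brown, Douglas and Fillmore showed that $\Ext(C(X))$ is a group, and identified it with $K$-homology (\cite{BDF}). For general $A$, Voiculescu's theorem supplies a neutral element (\cite{Voiculescu}), and the invertible classes are those with a completely positive lift (\cite{Arveson}). So $\Ext(A)$ is a group when $A$ is nuclear, by the Choi--Effros theorem (\cite{CE}). Anderson gave the first non-invertible extension (\cite{Anderson}). Further examples came from property (T) (\cite{Wassermann}), from failure of the local lifting property (\cite{Kirchberg}; see also \cite{ES}), and from random matrices.

\begin{theorem*}[Haagerup--Thorbj\o rnsen, \cite{HT}]
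The semigroup $\Ext(\Cred(\F_2))$ is not a group.
\end{theorem*}

Later work has mainly concerned weaker forms of invertibility. For instance, all extensions of $\Cred(\F_2)$ are semi-invertible (\cite{Thomsen}), while property (T) gives extensions of other algebras which are not (\cite{MT}). This leaves the question of which algebraic laws survive once inverses are lost. The non-invertible extensions built from property (T) are detected by sequences of multiplicities, which can be cancelled and compared. Is $\Ext(A)$ always at least \emph{separative}, in the sense (see \cite{AGOP}) that $2x=x+y=2y$ forces $x=y$? Does it always have some form of comparison? We know of no previous answer to these questions, nor to the companion question on relative commutants below, though we do not claim that they have been posed as formal conjectures.

Our first result shows that $\Ext$ inherits every pathology of vector bundles over finite complexes. Write $V(C(Y))$ for the monoid of isomorphism classes of complex vector bundles over $Y$. In any abelian monoid, $x\leq y$ means that $x+z=y$ for some $z$. Throughout the paper, $\F$ is a free group of finite rank at least $2$. The following will be proved in Section \ref{sec:ext}.

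\begin{mainthm}\label{thm:A}
Let $Y$ be a non-empty, finite dimensional, compact metrisable space. There is an injective monoid homomorphism
\[
\Psi\colon V(C(Y))\to\Ext(\Cred(\F))
\]
such that $\Psi(x)\leq\Psi(y)$ if and only if $x\leq y$.
\end{mainthm}

\begin{maincor}\label{cor:B}
The semigroup $\Ext(\Cred(\F))$ is neither separative nor almost unperforated. More precisely:
\begin{enumerate}[(i)]
\item there are classes $x\neq y$ with $2x=x+y=2y$, and with $dx=dy$ for every $d\geq2$;
\item for each $d\geq2$ there are classes $x,y$ with $d(d-1)x\leq dy$ but $x\not\leq y$.
\end{enumerate}
\end{maincor}

In (i), every homomorphism from $\Ext(\Cred(\F))$ to a group takes the same value on $x$ and $y$. Thus no group-valued additive invariant, of $K$-theoretic origin or otherwise, classifies these extensions. Note that Theorem \ref{thm:A} is an embedding theorem, and does not compute $\Ext(\Cred(\F))$.

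\subsection*{Relative commutants in the Calkin algebra}
The summands of an extension correspond to the projections in its relative commutant, so Theorem \ref{thm:A} is really a statement about these commutants. For liftable extensions they are very well behaved. Recall that a unital $C^*$-algebra is \emph{$K_1$-injective} if each of its unitaries with trivial $K_1$-class is connected to the identity.

\begin{theorem*}[Paschke, \cite{Paschke}]
Let $A$ be a separable unital $C^*$-subalgebra of the Calkin algebra whose inclusion lifts to a unital representation. Then the relative commutant of $A$ is $K_1$-injective.
\end{theorem*}

This property underlies the uniqueness theorem of Dadarlat and Eilers in $K$-homology (\cite{DE}). It has since been extended from the Calkin algebra to other corona algebras (see \cite{LNS,Szabo}), again for liftable extensions. We show that liftability can not be omitted, even when $A$ is simple and exact. For a $C^*$-algebra $B$, write $B_\infty=\ell^\infty(B)/c_0(B)$.

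\begin{mainthm}\label{thm:C}
Let $Y$ be a non-empty, finite dimensional, compact metrisable space. There is a unital embedding of $\Cred(\F)$ into the Calkin algebra whose relative commutant $D$ admits unital $^*$-homomorphisms
\[
C(Y)\stackrel{\iota}{\longrightarrow}D\stackrel{\rho}{\longrightarrow}C(Y)_\infty
\]
such that $\rho\circ\iota$ is the inclusion by constant sequences. Consequently, there is a unital copy of $\Cred(\F)$ in the Calkin algebra whose relative commutant is not $K_1$-injective.
\end{mainthm}

\subsection*{Uniqueness of matrix models}
A sequence $(\alpha_n)_n$ of finite dimensional unitary representations of $\F$ \emph{converges strongly} if $\|\alpha_n(x)\|\to\|\lambda(x)\|$ for all $x\in\C[\F]$, where $\lambda$ is the regular representation. Call two sequences \emph{norm conjugate} if there are unitaries $u_n$ with $\|u_n\beta_n(g)u_n^*-\alpha_n(g)\|\to0$ for all $g\in\F$. Using the normalised Hilbert--Schmidt norm instead defines \emph{$2$-norm conjugacy}.

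For suitable nuclear domains, approximately multiplicative maps are classified in norm by traces and $K$-theory (see \cite{Lin,Schafhauser}). For $\F$, traces do not even determine the $2$-norm conjugacy class. One could still hope that this class, together with $K$-theoretic data, is a complete invariant. It is not.

\begin{mainthm}\label{thm:D}
There are strongly convergent sequences $(\alpha_n)_n$ and $(\beta_n)_n$ of representations of $\F$, with $\dim\alpha_n=\dim\beta_n$, such that:
\begin{enumerate}[(i)]
\item $(\alpha_n)_n$ and $(\beta_n)_n$ are $2$-norm conjugate;
\item $(\alpha_n^{\oplus d})_n$ and $(\beta_n^{\oplus d})_n$ are norm conjugate for every $d\geq2$;
\item $(\alpha_n)_n$ and $(\beta_n)_n$ are not norm conjugate along any subsequence.
\end{enumerate}
\end{mainthm}

Kadison and Singer verified Kaplansky's test problem that $A\oplus A\cong B\oplus B$ implies $A\cong B$, for unitary equivalence of operators (\cite{KS}). Modulo the compacts, torsion in $K$-homology obstructs this, but that obstruction disappears if $A^{\oplus 3}\cong B^{\oplus3}$ is also assumed. Our obstruction does not.

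\begin{maincor}\label{cor:E}
There are block diagonal operators $A$ and $B$ such that $A^{\oplus d}$ is unitarily equivalent to a compact perturbation of $B^{\oplus d}$ for every $d\geq 2$, but the images of $A$ and $B$ in the Calkin algebra are not unitarily equivalent.
\end{maincor}

\subsection*{Spectral gap and slowly varying functions}
By Voiculescu's theorem, every extension absorbs a representation of infinite multiplicity. So relative commutants in the Calkin algebra are always large and highly non-commutative, and we can only hope to control a quotient. The tool for this goes back to Wassermann (\cite{Wassermann}): when a sum of inequivalent finite dimensional representations has uniform spectral gap, an operator commuting with it modulo the compacts is almost scalar, in trace norm, on each summand. The closest precedent for our use of this is Farah's work (\cite{Farah}), where property (T) is used to show that certain relative commutants in the Calkin algebra contain no unital copy of the Jiang--Su algebra.

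On its own, that argument only produces maps into the zero-dimensional algebra $\ell^\infty/c_0$. The new step is to index the summands by a grid approximating $Y$, and to let further group elements interchange neighbouring summands. The scalars then have to vary slowly over the grid, as in the definition of the Higson corona (see \cite{Roe}), and so they interpolate to continuous functions on $Y$. The one deep input is the strong convergence theorem of Bordenave and Collins (\cite{BC}), which provides both the spectral gap and the passage to the reduced $C^*$-algebra.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects what we need on extensions, strong convergence and vector bundles. Section \ref{sec:sep} produces arbitrarily large families of uniformly separated representations. The main construction is in Section \ref{sec:main}, which begins with an outline and ends with the technical form of our results, Theorem \ref{thm:main}. The statements above are deduced in Section \ref{sec:cons}.

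\section{Preliminaries}\label{sec:prelim}

\subsection{Extensions}
We write $\calQ(H)$ for the Calkin algebra of a separable Hilbert space $H$, and $\pi\colon\calB(H)\to\calQ(H)$ for the quotient map. An \emph{extension} of a separable unital $C^*$-algebra $A$ is a unital injective $^*$-homomorphism $A\to\calQ(H)$. Two extensions are \emph{equivalent} if they are conjugate by an operator which is unitary modulo the compacts. The classes form the semigroup $\Ext(A)$. The extensions which lift to unital representations form a single class, which is the neutral element (\cite{Voiculescu}). Since $\Cred(\F)$ is simple (\cite{Powers}), its unital $^*$-homomorphisms into non-zero $C^*$-algebras are automatically injective.

We use $\precsim$ and $\sim$ for Murray--von Neumann subequivalence and equivalence, and identify $V(C(Y))$ with the classes of projections in matrices over $C(Y)$. The following lemma is standard.

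\begin{lem}\label{lem:perturb}
Let $B$ be a unital $C^*$-algebra.
\begin{enumerate}[(i)]
\item Let $p,q\in B$ be projections and let $(v_n)_n$ be a sequence in $B$ with $v_n^*v_n\to p$ and $qv_n-v_n\to0$. Then $p\precsim q$. If also $v_nv_n^*\to q$, then $p\sim q$.
\item If a unitary $u\in B$ is connected to $1$ in the unitary group of $B_\infty$, then it is connected to $1$ in the unitary group of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $z_n=qv_np$, so that $z_n-v_n\to0$. For large $n$, the element $z_n^*z_n$ is invertible in $pBp$. Then $w_n=z_n(z_n^*z_n)^{-1/2}$ satisfies $w_n^*w_n=p$, $w_nw_n^*\leq q$ and $w_n-v_n\to0$. If $v_nv_n^*\to q$, then the projections $q-w_nw_n^*$ tend to zero, so they eventually vanish.

(ii) Write $u$ as a finite product of exponentials $e^{ih}$ with $h\in B_\infty$ self-adjoint. Lifting each $h$ shows that $u$ is a limit of products of exponentials in $B$.
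\end{proof}

\subsection{Strong convergence and spectral gap}
All representations of groups are unitary, and $\overline\sigma$ denotes the conjugate of $\sigma$. Given finite dimensional representations $\sigma$ on $K$ and $\sigma'$ on $K'$, the group acts on the Hilbert--Schmidt operators $\HS(K,K')$ by $\xi\mapsto\sigma'(g)\xi\sigma(g)^*$. This is the representation $\sigma'\otimes\overline\sigma$. We use the same notation when $K'$ is infinite dimensional. Write $\sigma^0$ for the subrepresentation of $\sigma\otimes\overline\sigma$ on the operators of trace zero.

\begin{defn}
A sequence $(\sigma_N)_N$ of finite dimensional representations of $\F$ is \emph{tempered} if $\limsup_N\|\sigma_N(x)\|\leq\|\lambda(x)\|$ for all $x\in\C[\F]$.

A representation $\sigma$ of a group has \emph{gap $c$} on a finite subset $S$ if
\begin{equation}
\sum_{s\in S}\|\sigma(s)\xi-\xi\|^2\geq c\|\xi\|^2
\end{equation}
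for all vectors $\xi$.
\end{defn}

The conjugate of a tempered sequence is tempered. Having gap $c$ passes to direct sums, and to larger sets $S$.

Bordenave and Collins prove in \cite{BC} that independent Haar unitaries in $U(N)$ converge strongly to free Haar unitaries in the irreducible representation of $U(N)$ attached to any fixed non-trivial signature. We apply this to the standard representation, its symmetric and exterior squares, and the adjoint representation, and choose a realisation for which all four converge.

\begin{thm}[Bordenave--Collins]\label{thm:BC}
There are representations $V_N\colon\F\to U(N)$ such that the sequences $(V_N)_N$, $(V_N\otimes V_N)_N$ and $(V_N^0)_N$ are all tempered.
\end{thm}

We fix these representations for the rest of the paper. They will be used through the following well known form of Fell's absorption principle.

\begin{lem}\label{lem:absorb}
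Let $(U_N)_N$ be a tempered sequence, let $\Lambda\leq\F$, and let $\sigma$ be a finite dimensional representation of $\Lambda$.
\begin{enumerate}[(i)]
\item For $x\in\C[\Lambda]$, we have $\limsup_N\|(\sigma\otimes U_N)(x)\|\leq\|\lambda(x)\|$.
\item If $g,h\in\Lambda$ freely generate a free group, then $\sigma\otimes U_N$ has gap $1/2$ on $\{g,h\}$ for all sufficiently large $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The sequence $(U_N)_N$ induces a $^*$-homomorphism from $\Cred(\F)$ to the quotient of a product of matrix algebras by their direct sum. Its matrix amplifications are contractive, so the limit superior in (i) is at most $\|(\sigma\otimes\lambda)(x)\|$. By Fell's principle, this equals $\|\lambda(x)\|$.

For (ii), take $x=g+g^{-1}+h+h^{-1}$. Kesten's formula gives $\|\lambda(x)\|=2\sqrt3<7/2$ (\cite{Kesten}). In any representation $\theta$,
\[
\|\theta(g)\xi-\xi\|^2+\|\theta(h)\xi-\xi\|^2=4\|\xi\|^2-\langle\theta(x)\xi,\xi\rangle,
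\]
so the claim follows from (i).
\end{proof}

\subsection{Three examples from topology}\label{sec:top}
We recall three classical facts; see \cite{Husemoller} for background. The first two come from $\pi_4(U(2))=\Z/2\Z$ and $\pi_4(U(m))=0$ for $m\geq3$. The third is the Euler class obstruction made familiar in this subject by Villadsen (\cite{Villadsen}).
\begin{enumerate}[(T1)]
\item There is a unitary $u\in M_2(C(S^4))$ which is not connected to $1$, although $u\oplus1$ is connected to $1$ in $M_3(C(S^4))$.
\item There is a non-trivial complex vector bundle of rank $2$ over $S^5$, whereas all complex vector bundles of rank at least $3$ over $S^5$ are trivial.
\item Let $E$ be the Cartesian product of $d$ Hopf line bundles, a bundle of rank $d$ over $(S^2)^d$. It has non-zero Euler class, and so has no trivial line subbundle. As the base has dimension $2d$, the bundle $E^{\oplus d}$ has a trivial subbundle of rank $d^2-d$.
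\end{enumerate}

\section{Separated families of representations}\label{sec:sep}

From now on, $a$ and $b$ are two members of a fixed free basis of $\F$. We need many representations of the same dimension which are quantum expanders and are uniformly far from each other. Families of this kind were studied by Pisier, with sharp estimates for their size (\cite{Pisier}). For us the size relative to the dimension is irrelevant, and a short induction is enough.

\begin{defn}\label{def:sep}
Representations $R_1,\dots,R_L$ of $\F$ on the same finite dimensional Hilbert space are \emph{separated} if $R_j\otimes\overline{R_i}$, for $i\neq j$, and $R_i^0$, for all $i$, have gap $1/2$ on $\{a,b\}$.
\end{defn}

\begin{lem}\label{lem:sep}
For every $L$ there is a separated family of $L$ representations.
\end{lem}

\begin{proof}
The trivial representation on $\C$ forms a separated family with one member, and subfamilies of separated families are separated. So it suffices to double a given separated family $R_1,\dots,R_L$. We claim that for large $N$ the $2L$ representations $R_i\otimes U$, with $U\in\{V_N,\overline{V_N}\}$, are separated.

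The action on Hilbert--Schmidt operators from $R_i\otimes U$ to $R_j\otimes U'$ is
\begin{equation}\label{eq:double}
(R_j\otimes\overline{R_i})\otimes(U'\otimes\overline U).
\end{equation}
If $U\neq U'$, the second factor is $V_N\otimes V_N$ or its conjugate. Then \eqref{eq:double} has gap $1/2$ for large $N$, by Theorem \ref{thm:BC} and Lemma \ref{lem:absorb}. If $U=U'$, then \eqref{eq:double} splits as
\[
(R_j\otimes\overline{R_i})\ \oplus\ \big((R_j\otimes\overline{R_i})\otimes U^0\big).
\]
The second summand has gap $1/2$ for large $N$, for the same reason. The first has gap $1/2$ by hypothesis, after removing the scalar operators when $i=j$. There are only finitely many conditions, so one value of $N$ satisfies them all.
\end{proof}

\section{The extension associated to a space}\label{sec:main}

Every finite dimensional compact metrisable space embeds in a cube. Accordingly, throughout this section we fix $k\geq1$ and a non-empty closed subset $Y\subseteq[0,1]^k$.

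\subsection{Outline of the construction}
We approximate $Y$ by finite grids $Y_n$, and attach a member of a separated family to each grid point. This gives two unitaries which preserve each of the resulting fibres. We add $2k$ unitaries which interchange neighbouring fibres. Continuous functions on $Y$ act as scalars on the fibres, and almost commute with all of these unitaries once the grid is fine.

Two adjustments are needed. First, all $2k+2$ unitaries have to be encoded in the two generators $a$ and $b$. We list them along the diagonal of a matrix representing $b$, and let $a$ shift the diagonal cyclically. More than half of the diagonal is filled with distinct scalars, which stops an almost commuting operator from mixing different diagonal positions. Secondly, to reach the reduced $C^*$-algebra, we tensor with $V_N$ for very large $N$. This preserves the spectral gap, and also separates the different stages $n$ from one another.

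\subsection{The representations}
Divide $[0,1]^k$ into closed cubes of side $1/n$, and let $Y_n$ be the set of vertices of those cubes which meet $Y$. We regard the sets $Y_n$ as pairwise disjoint. For $1\leq i\leq k$ and $e\in\{0,1\}$, consider the involution of $Y_n$ which interchanges $y$ and $y+e_i/n$ whenever both lie in $Y_n$ and $ny_i\equiv e\pmod 2$, and fixes all other points. Here $e_i$ is the $i$-th coordinate vector. Enumerate these involutions as $t_1,\dots,t_{2k}$. Then:
\begin{enumerate}[(G1)]
\item each point of $Y_n$ lies within $\sqrt k/n$ of $Y$, and each $t_j$ moves it by at most $1/n$;
\item any two vertices of a cube meeting $Y$ are related by a product of at most $k$ of the $t_j$.
\end{enumerate}

Put $\ell=2k+2$, $M=2\ell+1$ and $\zeta=e^{2\pi i/M}$. Use Lemma \ref{lem:sep} to choose a separated family $(R_y)_{y\in Y_n}$ on a Hilbert space $E_n$. Define unitaries $w_0,\dots,w_{M-1}$ on $\ell^2(Y_n)\otimes E_n$ by
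\begin{equation}
w_0=\bigoplus_{y\in Y_n}R_y(a),\qquad w_1=\bigoplus_{y\in Y_n}R_y(b),\qquad w_{j+1}=t_j\otimes1\quad(1\leq j\leq2k),
\end{equation}
and $w_j=\zeta^j1$ for $\ell\leq j<M$. Indices of the $w_j$ are read modulo $M$. Let $W_n$ be the representation of $\F$ on
\[
K_n=\ell^2(\Z/M\Z)\otimes\ell^2(Y_n)\otimes E_n
\]
given by
\begin{equation}
W_n(a)(\delta_s\otimes\xi)=\delta_{s+1}\otimes\xi,\qquad W_n(b)(\delta_s\otimes\xi)=\delta_s\otimes w_s\xi,
\end{equation}
with any remaining free generators acting trivially. The elements $b_j=a^{-j}ba^j$, for $0\leq j<M$, then act by
\begin{equation}\label{eq:bj}
W_n(b_j)(\delta_s\otimes\xi)=\delta_s\otimes w_{s+j}\xi .
\end{equation}
Set
\[
S=\{b_0,b_1\}\cup\{b_j:\ell\leq j<M\},\qquad c=|\zeta-1|^2,
\]
and let $\Lambda$ be the subgroup generated by $S$. The elements $b_0$ and $b_1$ freely generate a free group. As $M\geq9$, we have $c<1/2$. For $y\in Y_n$, the subspace $K_y=\delta_0\otimes\delta_y\otimes E_n$ is $\Lambda$-invariant.

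\begin{lem}\label{lem:gapW}
Let $y\in Y_n$. On the orthogonal complement of the inclusion map, the representation of $\Lambda$ on $\HS(K_y,K_n)$ has gap $c$ on $S$.
\end{lem}

\begin{proof}
The space $K_n$ is the orthogonal sum of the $\Lambda$-invariant subspaces $K_z$, for $z\in Y_n$, and $\delta_s\otimes\ell^2(Y_n)\otimes E_n$, for $s\neq0$. We treat these separately.

On $\HS(K_y,K_z)$, the elements $b_0$ and $b_1$ act as $a$ and $b$ do in $R_z\otimes\overline{R_y}$. So Definition \ref{def:sep} gives gap $1/2$, after removing the inclusion map when $z=y$.

Now let $s\neq0$. The set $\{\ell,\dots,M-1\}$ contains more than half of $\Z/M\Z$, so it has an element $j$ such that $j+s$ also belongs to it. By \eqref{eq:bj}, the element $b_j\in S$ acts by $\zeta^j$ on $K_y$ and by $\zeta^{j+s}$ on $\delta_s\otimes\ell^2(Y_n)\otimes E_n$. Hence it acts by $\zeta^s$ on operators from the former space to the latter. This gives gap $|\zeta^s-1|^2\geq c$.
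\end{proof}

Enumerate the elements of $\C[\F]$ with coefficients in $\mathbb Q[i]$ as $x_1,x_2,\dots$. We recursively choose integers $N_n$, and put
\[
\sigma_n=W_n\otimes V_{N_n},\qquad H_n=K_n\otimes\C^{N_n},\qquad H_y=K_y\otimes\C^{N_n}\quad(y\in Y_n).
\]
At stage $n$ we take $N_n$ so large that the following hold.
\begin{enumerate}[(a)]
\item $\|\sigma_n(x_i)\|\leq\|\lambda(x_i)\|+1/n$ for $i\leq n$.
\item For $y\in Y_n$, the representation $\HS(K_y,K_n)\otimes V_{N_n}^0$ of $\Lambda$ has gap $1/2$ on $S$.
\item For $m<n$, $y\in Y_n$ and $z\in Y_m$, the representations $\HS(H_y,H_m)$ and $\HS(H_z,H_n)$ of $\Lambda$ have gap $1/2$ on $S$.
\end{enumerate}
This is possible by Lemma \ref{lem:absorb}. Indeed there are finitely many conditions, and each concerns the tensor product of a finite dimensional representation not depending on $N_n$ with one of $V_{N_n}$, $\overline{V_{N_n}}$ or $V_{N_n}^0$.

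Let $\sigma=\bigoplus_n\sigma_n$ act on $H=\bigoplus_nH_n$. By (a) and density in the $\ell^1$-norm, $(\sigma_n)_n$ is tempered. So there is an extension
\begin{equation}\label{eq:tau}
\tau\colon\Cred(\F)\to\calQ(H),\qquad\tau(\lambda(g))=\pi(\sigma(g)).
\end{equation}

\begin{prop}\label{prop:gap}
Let $y\in Y_n$. On the orthogonal complement of the inclusion map, the representation of $\Lambda$ on $\HS(H_y,H)$ has gap $c$ on $S$.
\end{prop}

\begin{proof}
Decompose $\HS(H_y,H)$ as $\bigoplus_m\HS(H_y,H_m)$. For $m<n$ use condition (c) at stage $n$, and for $m>n$ use condition (c) at stage $m$. The remaining summand is
\[
\HS(H_y,H_n)\cong\HS(K_y,K_n)\ \oplus\ \big(\HS(K_y,K_n)\otimes V_{N_n}^0\big),
\]
where the inclusion of $H_y$ corresponds to the inclusion of $K_y$. These two pieces are covered by Lemma \ref{lem:gapW} and condition (b) respectively.
\end{proof}

\subsection{From almost commuting operators to functions}
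Let $Q_n$ and $P_y$ be the projections onto $H_n$ and $H_y$. For $x\in\calB(H)$, define
\begin{equation}
\tr_y(x)=\frac{\Tr(P_yxP_y)}{\Tr(P_y)},\qquad\epsilon_n(x)=\max_{0\leq j<M}\big\|(x\sigma(b_j)-\sigma(b_j)x)Q_n\big\|.
\end{equation}
The next lemma says that an almost commuting operator is close to a scalar on each fibre, and that neighbouring scalars are close to each other.

\begin{lem}\label{lem:local}
Let $x\in\calB(H)$ and $y\in Y_n$. Then
\begin{align}
\tr_y(x^*x)-|\tr_y(x)|^2&\leq Mc^{-1}\epsilon_n(x)^2,\label{eq:var}\\
|\tr_{t_jy}(x)-\tr_y(x)|&\leq\epsilon_n(x),\qquad1\leq j\leq2k.\label{eq:slow}
\end{align}
\end{lem}

\begin{proof}
Normalise the norm of $\HS(H_y,H)$ so that the inclusion map is a unit vector. This norm is then dominated by the operator norm. Let $\xi=x|_{H_y}$. We have $\|\xi\|^2=\tr_y(x^*x)$, and the coefficient of $\xi$ along the inclusion is $\tr_y(x)$. So the left side of \eqref{eq:var} is $\|\xi'\|^2$, where $\xi'$ is the component of $\xi$ orthogonal to the inclusion.

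The inclusion is $\Lambda$-invariant. Hence each $s\in S$ displaces $\xi'$ by the same vector as it displaces $\xi$, namely
\[
\big(\sigma(s)x-x\sigma(s)\big)\sigma(s)^*|_{H_y}.
\]
This has norm at most $\epsilon_n(x)$. Since $|S|\leq M$, Proposition \ref{prop:gap} gives $c\|\xi'\|^2\leq M\epsilon_n(x)^2$, which is \eqref{eq:var}.

For \eqref{eq:slow}, put $U=\sigma(b_{j+1})$. By \eqref{eq:bj}, we have $UP_yU^*=P_{t_jy}$. Therefore
\[
|\tr_{t_jy}(x)-\tr_y(x)|=|\tr_y(U^*xU-x)|\leq\|(xU-Ux)P_y\|\leq\epsilon_n(x).\qedhere
\]
\end{proof}

We now interpolate. For $z\in Y_n$ and $y\in Y$, let
\[
h_z(y)=\prod_{i=1}^k\max\{0,\,1-n|y_i-z_i|\}.
\]
The functions $(h_z)_{z\in Y_n}$ form a partition of unity on $Y$. If $y$ lies in a given cube of side $1/n$ from the subdivision, then $h_z(y)$ vanishes unless $z$ is a vertex of that cube. Define unital completely positive maps
\begin{equation}
\Theta_n\colon\calB(H)\to C(Y),\qquad\Theta_n(x)=\sum_{z\in Y_n}\tr_z(x)h_z .
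\end{equation}

\begin{lem}\label{lem:mult}
Let $C=(Mc^{-1}+k^2)^{1/2}$. For all $x,x'\in\calB(H)$ and all $n$,
\begin{equation}
\|\Theta_n(x'x)-\Theta_n(x')\Theta_n(x)\|\leq C\|x'\|\,\epsilon_n(x).
\end{equation}
\end{lem}

\begin{proof}
Fix $y\in Y$ and consider the state $\omega=\sum_zh_z(y)\tr_z$, so that $\omega(x)=\Theta_n(x)(y)$. By (G2) and \eqref{eq:slow}, we have $|\tr_z(x)-\omega(x)|\leq k\epsilon_n(x)$ whenever $h_z(y)\neq0$. Writing $x_0=x-\omega(x)1$ and using \eqref{eq:var},
\begin{align*}
\omega(x_0^*x_0)&=\sum_zh_z(y)\Big(\tr_z(x^*x)-|\tr_z(x)|^2+|\tr_z(x)-\omega(x)|^2\Big)\\
&\leq C^2\epsilon_n(x)^2.
\end{align*}
The Cauchy--Schwarz inequality now gives
\[
|\omega(x'x)-\omega(x')\omega(x)|=|\omega(x'x_0)|\leq C\|x'\|\epsilon_n(x).\qedhere
\]
\end{proof}

\subsection{The approximate retraction}
For a scalar or matrix valued function $f$ defined on $Y_n$, let $m_n(f)$ be the operator of multiplication by $f$ in the $\ell^2(Y_n)$ tensor factor of $H_n$. It acts on $H_n\otimes\C^m$ when $f$ takes values in $M_m$. This operator commutes with the image under $\sigma_n$ of every free generator other than $b$. It also commutes with each $w_s$ other than the $t_j\otimes 1$, so
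\begin{equation}\label{eq:comm}
\|[m_n(f),\sigma_n(b)]\|=\max_{j}\max_{y\in Y_n}\|f(t_jy)-f(y)\|.
\end{equation}
Here and below, we write $\sigma_n$ and $\tau$ also for their amplifications.

\begin{thm}\label{thm:main}
Let $\tau$ be the extension \eqref{eq:tau}, and let $D=\calQ(H)\cap\tau(\Cred(\F))'$. There are unital $^*$-homomorphisms $\iota\colon C(Y)\to D$ and $\rho\colon D\to C(Y)_\infty$ given by
\begin{align}
\iota(f|_Y)&=\pi\Big(\bigoplus_nm_n(f)\Big),&&f\in C([0,1]^k),\label{eq:iota}\\
\rho(\pi(x))&=(\Theta_n(x))_n,&&x\in\pi^{-1}(D).\label{eq:rho}
\end{align}
The composition $\rho\circ\iota$ is the inclusion by constant sequences.
\end{thm}

\begin{proof}
Let $f\in C([0,1]^k)$. By (G1), \eqref{eq:comm} and uniform continuity, $\bigoplus_nm_n(f)$ commutes with $\sigma(\F)$ modulo the compacts. If $f$ vanishes on $Y$, then (G1) gives $\|m_n(f)\|\to0$, so this operator is compact. By Tietze's theorem, \eqref{eq:iota} therefore defines a unital $^*$-homomorphism on $C(Y)$.

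The projections $Q_n$ tend strongly to zero, so $\|xQ_n\|\to0$ for every compact $x$. It follows that $\Theta_n(x)\to0$ for compact $x$, and hence \eqref{eq:rho} defines a unital positive map on $D$. It also follows that $\epsilon_n(x)\to0$ for every $x\in\pi^{-1}(D)$. So $\rho$ is multiplicative by Lemma \ref{lem:mult}.

Finally, $\Theta_n(\bigoplus_jm_j(f))=\sum_{z\in Y_n}f(z)h_z$, and this converges uniformly to $f|_Y$.
\end{proof}

\section{Consequences}\label{sec:cons}

We keep the notation of Theorem \ref{thm:main}, and use the same letters for the matrix amplifications of $\iota$, $\rho$ and $\Theta_n$.

\subsection{Failure of $K_1$-injectivity}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first assertion is Theorem \ref{thm:main}. For the second, take $Y=S^4$. The relative commutant of the extension $\tau\oplus\tau$ is $M_2(D)$. Let $u$ be the unitary from (T1). It has trivial $K_1$-class, and hence so does $\iota(u)\in M_2(D)$. If $\iota(u)$ were connected to $1$ in $M_2(D)$, then $u=\rho(\iota(u))$ would be connected to $1$ in $M_2(C(S^4))_\infty$. Lemma \ref{lem:perturb}(ii) shows that this contradicts (T1).
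\end{proof}

\subsection{Vector bundles in $\Ext$}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $p\in M_m(C(Y))$ be a non-zero projection. Then $\iota(p)\neq0$, since $\rho\circ\iota$ is injective. So $\iota(p)$ lifts to a projection of infinite rank on $H\otimes\C^m$, and the corner of $\calQ(H\otimes\C^m)$ which it defines is a Calkin algebra. We obtain an extension
\[
\tau_p(x)=\iota(p)\tau(x),\qquad x\in\Cred(\F),
\]
whose class does not depend on the lift. If $v$ implements $p\sim q$, then $\iota(v)$ implements an equivalence between $\tau_p$ and $\tau_q$. Moreover $\tau_{p\oplus q}=\tau_p\oplus\tau_q$. Thus $\Psi([p])=[\tau_p]$ and $\Psi(0)=0$ define a monoid homomorphism. In particular $\Psi$ preserves the order.

Suppose that $p$ and $q$ are non-zero and $[\tau_p]\leq[\tau_q]$. We may assume that both lie in $M_m(C(Y))$. Restricting an equivalence $\tau_p\oplus\eta\cong\tau_q$ to the first summand gives $w\in M_m(\calQ(H))$ with
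\[
w^*w=\iota(p),\qquad\iota(q)w=w,\qquad w\tau_p(x)=\tau_q(x)w\quad(x\in\Cred(\F)).
\]
Then $w\tau(x)=w\tau_p(x)=\tau_q(x)w=\tau(x)w$, so $w\in M_m(D)$. Any sequence $(v_n)_n$ representing $\rho(w)$ satisfies $v_n^*v_n\to p$ and $qv_n-v_n\to0$. Hence $p\precsim q$ by Lemma \ref{lem:perturb}(i). If $[\tau_p]=[\tau_q]$, we can choose $w$ with $ww^*=\iota(q)$, and the same lemma gives $p\sim q$.

It remains to rule out $[\tau_p]\leq0$ for non-zero $p$. This would give $[\tau_{p\oplus p}]\leq[\tau_p]$, and hence $p\oplus p\precsim p$, which is impossible by comparing ranks.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
For (i), apply Theorem \ref{thm:A} with $Y=S^5$, and let $x$ and $y$ be the images of the non-trivial and trivial bundles of rank $2$. By (T2), the sum of any two or more of these bundles is trivial. For (ii), take $Y=(S^2)^d$, and let $x$ and $y$ be the images of the trivial line bundle and of the bundle $E$ from (T3). When $d=3$ we get $4x\leq6x\leq3y$ and $x\not\leq y$, so almost unperforation fails.
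\end{proof}

\subsection{Matrix models and single operators}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Take $Y=\partial[0,1]^6\cong S^5$. Let $p\in M_m(C(Y))$ represent the non-trivial bundle in (T2), and let $q=1_2\oplus0\in M_m(C(Y))$. We extend functions on $Y$ to the cube minus its centre by composing with the radial retraction $r$, and discard finitely many values of $n$ when necessary. Put $p_n=m_n(p)$ and $q_n=m_n(q)$. These are projections of the same rank.

By \eqref{eq:comm}, $\|[p_n,\sigma_n(g)]\|\to0$ for all $g\in\F$. For each free generator $s$, let $\alpha_n(s)$ be the unitary part of $p_n\sigma_n(s)p_n$, acting on the range of $p_n$. This defines a representation $\alpha_n$ of $\F$ with
\begin{equation}\label{eq:alpha}
\|\alpha_n(g)p_n-\sigma_n(g)p_n\|\to0,\qquad g\in\F.
\end{equation}
Let $\beta_n$ be the restriction of the amplification of $\sigma_n$ to the range of $q_n$, which is a sum of two copies of $\sigma_n$. Both sequences are tempered. Along any free ultrafilter they therefore induce unital $^*$-homomorphisms on $\Cred(\F)$, which are isometric by simplicity. So both converge strongly.

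(i) Fix $y_0\in Y$. As $Y\setminus\{y_0\}$ is contractible, there is a function $v\colon Y\to M_m$, continuous away from $y_0$, with $v^*v=q$ and $vv^*=p$ everywhere. Then $u_n=m_n(v)$ is a unitary from the range of $q_n$ to the range of $p_n$. By \eqref{eq:alpha}, it suffices to show that $[u_n,\sigma_n(b)]$ tends to zero in the normalised Hilbert--Schmidt norm. The square of this norm is bounded by a constant multiple of
\begin{equation}\label{eq:avg}
\max_j\frac1{|Y_n|}\sum_{y\in Y_n}\|v(r(t_jy))-v(r(y))\|^2 .
\end{equation}
Fix $\eta>0$. The terms with $|y-y_0|\geq\eta$ tend to zero uniformly, by (G1). The set $Y_n$ consists of the two outermost layers of the grid along each of the twelve faces of the cube. So it has at least $n^5$ points, of which at most $24(2\eta n+1)^5$ lie within $\eta$ of $y_0$. Hence the limit superior of \eqref{eq:avg} is $O(\eta^5)$. As $\eta$ is arbitrary, (i) follows.

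(ii) For $d\geq2$, (T2) gives a continuous partial isometry $v$ from $q^{\oplus d}$ to $p^{\oplus d}$. By \eqref{eq:comm} and \eqref{eq:alpha}, the unitaries $m_n(v)$ implement the required norm conjugacy.

(iii) Suppose that unitaries $u_n$, for $n$ in an infinite set $I$, implement a norm conjugacy along $I$. Regard $u_n$ as a partial isometry on $H_n\otimes\C^m$ with $u_n^*u_n=q_n$ and $u_nu_n^*=p_n$, and let $x=\bigoplus_{n\in I}u_n$. By \eqref{eq:alpha}, $\pi(x)\in M_m(D)$. Put $v_n=\Theta_n(x)$. Since $\rho$ is multiplicative,
\[
v_n^*v_n-\Theta_n(x^*x)\to0\qquad\text{and}\qquad v_nv_n^*-\Theta_n(xx^*)\to0 .
\]
For $n\in I$ we have $\Theta_n(x^*x)=q$ and $\Theta_n(xx^*)=\sum_{z\in Y_n}p(r(z))h_z$. Thus $v_n^*v_n\to q$ and $v_nv_n^*\to p$ along $I$, and the latter also gives $pv_n-v_n\to0$. Lemma \ref{lem:perturb}(i) now shows that $p\sim q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
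We use a standard device for passing to a single generator. Take $\F=\F_2$. For unitaries $u,v$ in a unital $C^*$-algebra, put
\[
T(u,v)=\begin{pmatrix}1&1&u&0\\0&2&1&v\\0&0&3&1\\0&0&0&4\end{pmatrix}.
\]
The Riesz idempotent of $T(u,v)$ associated to $\{1,\dots,j\}$ has range projection $e_{11}+\dots+e_{jj}$, and $e_{j,j+1}=e_{jj}T(u,v)e_{j+1,j+1}$. So a unitary conjugating $T(u,v)$ to $T(u',v')$ commutes with the matrix units. It therefore has the form $w\otimes1_4$, where $wuw^*=u'$ and $wvw^*=v'$.

With $\alpha_n$ and $\beta_n$ as in the previous proof, let
\[
A=\bigoplus_nT(\alpha_n(a),\alpha_n(b)),\qquad B=\bigoplus_nT(\beta_n(a),\beta_n(b)).
\]
For $d\geq2$, Theorem \ref{thm:D}(ii) gives a block diagonal unitary conjugating $B^{\oplus d}$ to a compact perturbation of $A^{\oplus d}$. By \eqref{eq:alpha}, the representations $\bigoplus_n\alpha_n$ and $\bigoplus_n\beta_n$ induce the extensions $\tau_p$ and $\tau_q$. If the images of $A$ and $B$ in the Calkin algebra were unitarily equivalent, the first paragraph would give $[\tau_p]=[\tau_q]$. This contradicts the injectivity of $\Psi$ in Theorem \ref{thm:A}.
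\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} J. Anderson, \emph{A $C^*$-algebra $\mathcal A$ for which $\mathrm{Ext}(\mathcal A)$ is not a group}, Ann. of Math. (2) \textbf{107} (1978), 455--458.

\bibitem{AGOP} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo, \emph{Separative cancellation for projective modules over exchange rings}, Israel J. Math. \textbf{105} (1998), 105--137.

\bibitem{Arveson} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{BC} C. Bordenave and B. Collins, \emph{Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations}, Invent. Math. \textbf{237} (2024), 221--273.

\bibitem{BDF} L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Extensions of $C^*$-algebras and $K$-homology}, Ann. of Math. (2) \textbf{105} (1977), 265--324.

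\bibitem{CE} M.-D. Choi and E. G. Effros, \emph{The completely positive lifting problem for $C^*$-algebras}, Ann. of Math. (2) \textbf{104} (1976), 585--609.

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{Asymptotic unitary equivalence in $KK$-theory}, $K$-Theory \textbf{23} (2001), 305--322.

\bibitem{ES} D. Enders and T. Shulman, \emph{On the (local) lifting property}, arXiv:2403.12224.

\bibitem{Farah} I. Farah, \emph{The Calkin algebra, Kazhdan's property (T), strongly self-absorbing $C^*$-algebras}, Proc. Lond. Math. Soc. (3) \textbf{127} (2023).

\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. (2) \textbf{162} (2005), 711--775.

\bibitem{Husemoller} D. Husemoller, \emph{Fibre bundles}, third edition, Graduate Texts in Mathematics 20, Springer, 1994.

\bibitem{KS} R. V. Kadison and I. M. Singer, \emph{Three test problems in operator theory}, Pacific J. Math. \textbf{7} (1957), 1101--1106.

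\bibitem{Kesten} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem{Kirchberg} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras}, Invent. Math. \textbf{112} (1993), 449--489.

\bibitem{Lin} H. Lin, \emph{Homomorphisms from AH-algebras}, J. Topol. Anal. \textbf{9} (2017), 67--125.

\bibitem{LNS} J. Loreaux, P. W. Ng and A. Sutradhar, \emph{$K_1$-injectivity of the Paschke dual algebra for certain simple $C^*$-algebras}, preprint.

\bibitem{MT} V. Manuilov and K. Thomsen, \emph{On the lack of inverses to $C^*$-extensions related to property T groups}, Canad. Math. Bull. \textbf{50} (2007), 268--283.

\bibitem{Paschke} W. L. Paschke, \emph{$K$-theory for commutants in the Calkin algebra}, Pacific J. Math. \textbf{95} (1981), 427--434.

\bibitem{Pisier} G. Pisier, \emph{Quantum expanders and geometry of operator spaces}, J. Eur. Math. Soc. \textbf{16} (2014), 1183--1219.

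\bibitem{Powers} R. T. Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

\bibitem{Roe} J. Roe, \emph{Lectures on coarse geometry}, University Lecture Series 31, American Mathematical Society, 2003.

\bibitem{Schafhauser} C. Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of Math. (2) \textbf{192} (2020), 309--352.

\bibitem{Szabo} G. Szab\'o, \emph{The uniqueness theorem for Kasparov theory}, preprint, 2026.

\bibitem{Thomsen} K. Thomsen, \emph{All extensions of $C^*_r(\mathbb F_n)$ are semi-invertible}, Math. Ann. \textbf{342} (2008), 273--277.

\bibitem{Villadsen} J. Villadsen, \emph{Simple $C^*$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998), 110--116.

\bibitem{Voiculescu} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

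\bibitem{Wassermann} S. Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. (2) \textbf{134} (1991), 423--431.

\end{thebibliography}

\end{document}
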